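# Sums of squares on cylinders and the sharp partial degree bound in the bivariate matrix Fejér–Riesz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Scheiderer and Wenzel that every polynomial nonnegative on the cylinder over a compact nonsingular real affine curve is a sum of squares. More generally, we determine all irreducible curves with this property. The matrix analogue, including the matrix analogue of Marshall's strip theorem, is false. It becomes true after multiplication by $(1+y^2)^d$, where $2d$ is the degree along the line, and this exponent is optimal. Consequently, a positive semidefinite matrix trigonometric polynomial in two variables, of degree $d$ in one of them, is a sum of hermitian squares of polynomials of degree at most $2d$ in that variable. The bound $2d$ is sharp for every $d\ge1$ and every matrix size $n\ge2$.

## 1. Introduction

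A *curve* is an integral affine curve $C$ over $\mathbb R$. We put $A=\mathbb R[C]$, $k=\mathbb R(C)$ and $A_{\mathbb C}=A\otimes\mathbb C$. The *points at infinity* of $C$ are the closed points of its nonsingular projective model $\overline C$ that do not lie over $C$. The symbol $\deg$ denotes the degree in the variable $y$.

### Previous results

**Cylinders.** Marshall [10] proved that every polynomial nonnegative on $[-1,1]\times\mathbb R$ has the form $\sigma_0+(1-x^2)\sigma_1$ with sums of squares $\sigma_i$. Nguyen and Powers [11] treated further strips and half-strips.

Scheiderer and Wenzel [16] considered a nonsingular curve $C$ with $C(\mathbb R)$ compact. They proved that a nonnegative $f\in A[y]$ is a sum of squares if $f$ has only finitely many real zeros, or if $C$ is rational. They conjectured that no such restriction is needed.

**The torus.** Scheiderer [15] proved that nonnegative scalar trigonometric polynomials in two variables are sums of hermitian squares. The degrees cannot be bounded in both variables in terms of the degree of the given polynomial [14, Corollary 5.5]. Dritschel [2] stated a matrix version with the bound $2d-1$ in one variable, where $d$ is the given degree in that variable.

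In August 2026, Dritschel, Klep, McCullough and Volčič [3] identified a gap in that proof and refuted the bound by a $4\times4$ example with $d=1$. They proved the matrix factorization, without degree bounds, on all compact nonsingular real affine surfaces. They left open whether some partial degree bound holds on the torus. For univariate polynomials on compact semialgebraic sets, bounds independent of the matrix size are due to Jindal and Zalar [7].

### New results

**Theorem A.** *Let $C$ be a curve with $C(\mathbb R)\ne\emptyset$. The following are equivalent.*

1. *Every $f\in\mathbb R[C][y]$ that is nonnegative on $C(\mathbb R)\times\mathbb R$ is a sum of squares in $\mathbb R[C][y]$.*
2. *$C$ has no singular point, real or nonreal, and has a nonreal point at infinity.*

If $C$ is nonsingular and $C(\mathbb R)$ is compact, all points at infinity are nonreal. So Theorem A proves the Scheiderer–Wenzel conjecture. (A reducible nonsingular curve is treated one component at a time. On a component without real points, every element is a sum of squares.)

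The condition at nonreal points is a new phenomenon. Nonreal singularities do no harm when $f$ has finitely many real zeros and $C(\mathbb R)$ is compact [16, §1].

**Theorem B.** *Let $Q(z,w)=\sum_{|j|\le d}Q_j(z)w^j$, where the $Q_j$ are $n\times n$ matrix Laurent polynomials, and suppose $Q\succeq0$ on $\mathbb T^2$. Then*
$$Q=\sum_{j=0}^{2d}B_j^*B_j\ \text{ on }\mathbb T^2,\qquad B_j\in\mathbb C[z,w]^{n\times n},\qquad \deg_wB_j\le 2d .$$
*For all $d\ge1$ and $n\ge2$ there is such a $Q$ that is not a sum of any number of hermitian squares of matrix polynomials of $w$-degree at most $2d-1$.*

Both theorems rest on one result. Call $(C,K)$ *admissible* if

- $C$ is nonsingular;
- $K\subset C(\mathbb R)$ is nonempty, closed and semialgebraic, with no isolated points;
- some point at infinity of $C$ does not belong to the closure of $K$ in $\overline C(\mathbb R)$.

The last condition holds if $K$ is compact, or if $C$ has a nonreal point at infinity. Put
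$$P=\{a\in A: a\ge0\text{ on }K\},\qquad \Sigma_n=\Big\{\sum_j a_j\,v_j^{T}v_j:\ a_j\in P,\ v_j\in A[y]^{1\times n}\Big\},$$
where the sums are finite. Define $\Sigma_n^{\mathbb C}$ in the same way, using $v_j^*v_j$ with $v_j\in A_{\mathbb C}[y]^{1\times n}$.

**Theorem C.** *Let $(C,K)$ be admissible. Let $F$ be a symmetric $n\times n$ matrix over $A[y]$ with $\deg F\le2d$ and $F\succeq0$ on $K\times\mathbb R$.*

**(a)** *If $n=1$, then $F\in\Sigma_1$.*

**(b)** *For every $n$, we have $(1+y^2)^dF\in\Sigma_n$. The same holds for hermitian matrices over $A_{\mathbb C}[y]$, with $\Sigma_n^{\mathbb C}$ in place of $\Sigma_n$.*

**(c)** *For every admissible pair and every $d\ge1$, the multiplier in (b) cannot be replaced by any nonzero $g\in\mathbb R[y]$ with $\deg g<2d$, even one depending on $F$. There are counterexamples that are hermitian of size $2$ and real symmetric of size $4$. Also, (a) fails for real symmetric matrices of size $2$.*

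### Method and credits

The main step, Proposition 4, resembles the Schur-type algorithm used by Fritzsche, Kirstein, Mädler and Schröder [5] for the degenerate truncated matricial Stieltjes moment problem. Their algorithm shortens the data by one at each step and stays within a fixed class of data. It uses a pair of elementary factors built from $\operatorname{diag}(I,(z-\alpha)I)$ and $\operatorname{diag}((z-\alpha)I,I)$. A singular leading coefficient is handled through its range rather than by perturbation.

In our setting, $z-\alpha$ corresponds to a local parameter on $C$, and the length of the data to a pole order. Our invariant class consists of the vector bundles on the projective line whose splitting type lies in $[-d,d]$. This invariance gives a bound independent of $n$.

In geometric terms, each step is an elementary transformation as in Langton [9]. Modifications of lattices along divisors also appear in [3], on the affine surface and without control of degrees.

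We use Stengle's Positivstellensatz, the splitting of vector bundles on the projective line, basic coherent cohomology [6], and two results of Scheiderer on nonsingular curves.

- **(S1)** If $C$ has a nonreal point at infinity, every $a\in A$ nonnegative on $C(\mathbb R)$ is a sum of squares in $A$ [13, 4.15].
- **(S2)** If $K\subset C(\mathbb R)$ is compact and semialgebraic without isolated points, then $K=\{\gamma\ge0\}$ for some $\gamma\in A$, and $\gamma$ can be chosen so that $P=\sum A^2+\gamma\sum A^2$ ([13, Theorem 5.22]; see also [16, §1]).

## 2. Representations over the function field

In Sections 2 and 3, $(C,K)$ is admissible. The set $K$ is infinite, so it is Zariski dense in $C$. Since $K$ has no isolated points, an element of $A$ that is nonnegative on $K$ outside a finite set belongs to $P$.

**Lemma 1.** *Let $G=\sum_ja_jr_j^*r_j$, where $a_j\in P\setminus\{0\}$ and the $r_j$ are rows over $(k\otimes\mathbb C)[y]$. Then $2\deg r_j\le\deg G$ for all $j$.*

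*Proof.* We may assume that some $r_j\neq0$. Let $e=\max_j\deg r_j$. The coefficient of $y^{2e}$ in $\operatorname{tr}G$ is positive at all but finitely many points of $K$. ∎

The next proposition is a weighted form of the known matrix version of Cassels' theorem; see [1, 4, 17]. We include a proof.

**Proposition 2.** *Let $K$ be compact. Let $G$ be a symmetric $n\times n$ matrix over $k[y]$ such that $G(x,y)\succeq0$ for all $y\in\mathbb R$ and all $x\in K$ outside a finite set. Then*
$$G=\sum_{j=1}^Na_j\,r_j^Tr_j,\qquad a_j\in P\setminus\{0\},\quad r_j\in k[y]^{1\times n}.\tag{1}$$

*Proof.* Choose a basis $e_1,\dots,e_n$ of $k(y)^n$ that is orthogonal for $G$. After scaling, $e_i\in A[y]^n$ and $\varphi_i=e_i^TGe_i\in A[y]$. Then $\varphi_i\ge0$ on $K\times\mathbb R$.

By (S2) and Stengle's Positivstellensatz, each nonzero $\varphi_i$ satisfies $\sigma\varphi_i=\varphi_i^{2l}+\sigma'$ for some $l$ and some $\sigma,\sigma'\in\Sigma_1$. The right side is nonzero, so $\sigma\ne0$ and $\varphi_i=\sigma(\varphi_i^{2l}+\sigma')/\sigma^2$. Hence
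$$G=R^TDR,\qquad D=\operatorname{diag}(a_1,\dots,a_N),\quad a_j\in P\setminus\{0\},\quad R\in k(y)^{N\times n}.$$

It remains to remove the denominators in $y$. Put $b(u,v)=u^TDv$, $L=k[y]^N$ and $\Lambda=R\,k[y]^n$. The form $b$ is anisotropic, and it takes values in $k[y]$ on $L\times L$ and on $\Lambda\times\Lambda$. We use induction on
$$\Delta(R)=\dim_k(\Lambda+L)/L<\infty .$$
If $\Delta(R)=0$, then $R$ is polynomial and we are done.

Otherwise choose $\xi\in\Lambda\setminus L$ and an irreducible $q\in k[y]$ with $q\xi\in L$. Write $\xi=\ell+v/q$ with $\ell,v\in L$, $v\ne0$ and $\deg v<\deg q$. Then
$$b(v,v)=q^2\big(b(\xi,\xi)+b(\ell,\ell)\big)-2q\,b(q\xi,\ell)=qq',$$
where $0\ne q'\in k[y]$ and $\deg q'\le\deg q-2$. The reflection
$$\tau(u)=u-\frac{2b(u,v)}{qq'}\,v$$
preserves $b$, so $\tau R$ also represents $G$.

For $u\in\Lambda\cap L$, the polynomial $b(u,v)=q\,(b(u,\xi)-b(u,\ell))$ is divisible by $q$. A direct computation gives
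$$\tau(\xi)=\ell+\big(b(\ell,\ell)-b(\xi,\xi)\big)\,v/q' .$$
Thus $\tau$ maps $\Lambda'=(\Lambda\cap L)+k[y]\xi$ into $L+k[y]\,v/q'$. Since $\dim_k\Lambda/\Lambda'=\Delta(R)-\deg q$, we obtain
$$\Delta(\tau R)\le\Delta(R)-\deg q+\deg q'<\Delta(R).\qquad∎$$

## 3. A linear criterion for removing denominators

The following criterion reduces membership in $\Sigma_n$ to a local condition that involves no positivity.

**Proposition 3.** *Let $K$ be compact. Let $G$ have a representation (1), and let $\mathcal V$ be the $k$-linear span of $r_1,\dots,r_N$. Suppose that for every maximal ideal $\mathfrak m$ of $A$,*
$$G\text{ is a finite sum of products }w^Tw'\text{ with }w,w'\in\mathcal V\cap A_{\mathfrak m}[y]^{1\times n}.\tag{2}$$
*Then $G\in\Sigma_n$.*

*Proof.* We may assume that all $r_j$ are nonzero.

**Step 1: an auxiliary sum of squares $E$.** Put $W=\mathcal V\cap A[y]^{1\times n}$. The elements $b\in A$ for which $bG$ is a sum of products $w^Tw'$ with $w,w'\in W$ form an ideal. By (2), this ideal lies in no maximal ideal, so it contains $1$. Symmetrizing and polarizing gives
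$$G=\sum_i\pm\, w_i^Tw_i,\qquad w_i\in W .$$
In particular, $G$ has entries in $A[y]$. Put $E=\sum_iw_i^Tw_i$. Then $E$ and $G+E$ belong to $\Sigma_n$.

**Step 2: there is $h_0\in A$, strictly positive on $K$, with $h_0G\in\Sigma_n$.** This is a standard argument at real points; compare [12, Lemma 1.8].

Fix $x\in K$ and a local parameter $\pi$ at $x$. Write $r_j=\pi^{e_j}r_j'$, where the coefficients of $r_j'$ are regular at $x$ and do not all vanish there. Put $a_j'=\pi^{2e_j}a_j$, and choose $y_j\in\mathbb R$ with $r_j'(x,y_j)\ne0$. For $x'\in K\setminus\{x\}$ near $x$,
$$0\le a_j'(x')\,|r_j'(x',y_j)|^2\le\operatorname{tr}G(x',y_j).$$
Since $x$ is not isolated in $K$, the function $a_j'$ has no pole at $x$.

Choose a common denominator $b_x\in A$ of all $a_j'$ and $r_j'$ with $b_x(x)\ne0$. Then
$$b_x^4G=\sum_j(b_x^2a_j')(b_xr_j')^T(b_xr_j')\in\Sigma_n .$$
By compactness, a finite sum $h_0$ of the functions $b_x^4$ is strictly positive on $K$.

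**Step 3: there are $b\in A$ and $\delta\in P\setminus\{0\}$ with $b^2G-\delta E\in\Sigma_n$.** Write $w_i=\sum_j\lambda_{ij}r_j$ with $\lambda_{ij}\in k$, and put $c_j=N\sum_i\lambda_{ij}^2$. Then
$$Z:=\sum_jc_jr_j^Tr_j-E=\sum_i\sum_{j<l}(\lambda_{ij}r_j-\lambda_{il}r_l)^T(\lambda_{ij}r_j-\lambda_{il}r_l).$$

Choose $\delta_0\in P\setminus\{0\}$ with $a_j-\delta_0c_j\in P$ for all $j$. A small positive multiple of $b_0^2a_1\cdots a_N$ works, where $b_0$ is a common denominator of the $c_j$. We have
$$G-\delta_0E=\sum_j(a_j-\delta_0c_j)\,r_j^Tr_j+\delta_0Z .$$
Multiply by $b^2$, where $b\ne0$ is a common denominator of all rows that occur, and put $\delta=b^2\delta_0$.

**Step 4: combining the representations.** This step is a variant of the partition arguments in [8] and [15, Proposition 2.7].

Put $h=h_0+b^2$, so that $hG-\delta E\in\Sigma_n$. After scaling $h$ and $\delta$ by the same positive constant, we may assume $0<h\le1$ on $K$.

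Let $I$ be the product of the ideals $\mathfrak m_x^{\operatorname{ord}_x\delta}$ over the zeros $x\in K$ of $\delta$. Then $I+hA=A$. Choose $e_0\in I$ with $e_0\equiv1\pmod h$. The function $e_0^2/\delta$ is regular at each point of $K$, so it is bounded on $K$. For large $l$, the element $e=e_0^2(1-h)^l$ therefore satisfies
$$0\le e\le\tfrac12\quad\text{and}\quad e\le\tfrac12\delta\qquad\text{on }K.$$

The element $t=(1-e)/h$ belongs to $A$, and $t\ge\frac12$ on $K$. Hence $t$, $e$ and $t\delta-e$ lie in $P$, and
$$G=t\,(hG-\delta E)+e\,(G+E)+(t\delta-e)\,E\in\Sigma_n .\qquad∎$$

## 4. The Schur-type algorithm

**Proposition 4.** *Let $\mathfrak o$ be a discrete valuation ring with fraction field $k$. Let $U\in k[y]^{N\times n}$ and $V\in k[y]^{n\times N}$ have degree at most $d$, and suppose that $VU$ has entries in $\mathfrak o[y]$. Let $g\in\mathfrak o[y]$ have degree at most $2d$.*

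*Then there are finitely many columns $s_l\in k[y]^N$ and rows $t_l\in k[y]^{1\times N}$, all of degree at most $d$, such that*
$$gI_N=\sum_ls_lt_l$$
*and all $Vs_l$ and $t_lU$ have entries in $\mathfrak o[y]$.*

*Proof.* Let $\pi$ be a uniformizer and $\kappa$ the residue field. Put $X=\mathbb P^1_{\mathfrak o}$, with special fibre $X_0=\mathbb P^1_\kappa$. A subscript $0$ denotes restriction to $X_0$. We identify sections of $\mathcal O(j)$ with polynomials in $y$ of degree at most $j$.

Every vector bundle $E$ on $X_0$ is a direct sum of line bundles $\mathcal O(a_i)$. Write $E\ge-d$ if all $a_i\ge-d$, and $E\le d$ if all $a_i\le d$. These conditions are equivalent, respectively, to
$$\operatorname{Hom}(E,\mathcal O(-d-1))=0\qquad\text{and}\qquad\operatorname{Hom}(\mathcal O(d+1),E)=0 .$$
So both are preserved by extensions. The first passes to every bundle onto which $E$ maps generically surjectively. The second passes to subbundles. Call $E$ *$d$-bounded* if it satisfies both.

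**States.** A *state of length $m$* is a triple $(M,u,v)$ with the following properties.

- $M$ is a vector bundle on $X$ whose generic fibre is identified with $\mathcal O^N_{\mathbb P^1_k}$, and $M_0$ is $d$-bounded.
- $u:\mathcal O(-d)^n\to M$ and $v:M\to\mathcal O(d)^n$ are morphisms on $X$.
- On the generic fibre, $u=\pi^aU$ and $v=\pi^bV$, where $a,b\in\mathbb Z$ and $a+b=m$.

Taking $M=\mathcal O_X^N$ and $a,b$ large gives a state of some length $m\ge0$.

**The step from $m$ to $m-1$.** Let $(M,u,v)$ have length $m\ge1$. The matrix $VU$ defines a morphism on all of $X$, and $vu=\pi^mVU$. Hence $v_0u_0=0$.

Let $S'\subset M_0$ be the saturation of the range of $u_0$. It is a subbundle, it is annihilated by $v_0$, and $S'\ge-d$. Split
$$M_0/S'=T_+\oplus T,$$
where all summands of $T_+$ have degree greater than $d$, and $T\le d$. Let $S\subset M_0$ be the preimage of $T_+$, so that $M_0/S=T$. Every map $T_+\to\mathcal O(d)^n$ is zero. Therefore
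$$\operatorname{im}u_0\subset S\subset\ker v_0.\tag{3}$$

Both $S$ and $T$ are $d$-bounded. Indeed, $S\ge-d$ because it is an extension of $T_+$ by $S'$, and $S\le d$ because it is a subbundle of $M_0$. Also $T\ge-d$ because it is a quotient of $M_0$, and $T\le d$ by construction.

Let $M'$ be the kernel of $M\to M_0\to T$. Near a point of $X_0$, choose a frame of $M$ whose first members reduce to a frame of $S$. Multiplying this frame by $\operatorname{diag}(I,\pi I)$ gives a frame of $M'$. So $M'$ is a vector bundle with the same generic fibre as $M$.

The inclusions $\pi M'\subset\pi M\subset M'$ give an exact sequence
$$0\longrightarrow T\longrightarrow M_0'\longrightarrow S\longrightarrow0 .$$
Hence $M_0'$ is $d$-bounded. By (3), $u$ takes values in $M'$, and $v|_{M'}$ is divisible by $\pi$. Thus $(M',u,\pi^{-1}v)$ is a state of length $m-1$.

**Length zero.** After $m$ steps we reach a state $(M,u,v)$ with $u=\pi^aU$ and $v=\pi^{-a}V$. Put $\mathcal E=M(d)$ and $\mathcal F=M^\vee(d)$. Both $\mathcal E_0$ and $\mathcal F_0$ are sums of line bundles of nonnegative degree. We claim that the multiplication map
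$$H^0(X,\mathcal E)\otimes_{\mathfrak o}H^0(X,\mathcal F)\longrightarrow H^0(X,\mathcal E\otimes\mathcal F)\tag{4}$$
is surjective.

All cohomology modules here are finitely generated over $\mathfrak o$. Since $H^1(X_0,\mathcal E_0)=0$, multiplication by $\pi$ is surjective on $H^1(X,\mathcal E)$. Nakayama's lemma gives $H^1(X,\mathcal E)=0$. So every section of $\mathcal E_0$ lifts to $X$, and the same holds for $\mathcal F_0$.

For $i,j\ge0$, the map $H^0(\mathcal O(i))\otimes H^0(\mathcal O(j))\to H^0(\mathcal O(i+j))$ on $X_0$ is surjective. Hence every section of $\mathcal E\otimes\mathcal F$ agrees on $X_0$ with an element of the image of (4). The difference lies in $\pi H^0(X,\mathcal E\otimes\mathcal F)$. Nakayama's lemma proves the claim.

Apply the claim to the section $g\cdot\mathrm{id}_M$ of $M\otimes M^\vee(2d)$. We obtain
$$g\cdot\mathrm{id}_M=\sum_l\tilde s_l\otimes\tilde t_l,\qquad \tilde s_l\in H^0(X,M(d)),\quad \tilde t_l\in H^0(X,M^\vee(d)).$$
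On the generic fibre, $\tilde s_l$ is a column and $\tilde t_l$ is a row, both of degree at most $d$. The compositions $v\tilde s_l$ and $\tilde t_lu$ are defined on $X$, so they have entries in $\mathfrak o[y]$. Take $s_l=\pi^{-a}\tilde s_l$ and $t_l=\pi^a\tilde t_l$. ∎

## 5. Proof of Theorem C

We may assume $F\ne0$.

### Part (b) for compact $K$

By Proposition 2 and Lemma 1, $F=R^TDR$, where $D=\operatorname{diag}(a_1,\dots,a_N)$ with $a_j\in P\setminus\{0\}$, and the rows $r_j$ of $R$ are polynomials over $k$ of degree at most $d$. Put $g=(1+y^2)^d$. Then
$$gF=\sum_{j=1}^N\sum_{i=0}^d\binom di a_j\,(y^ir_j)^T(y^ir_j).$$
The rows in this representation span
$$\mathcal V=\{cR:\ c\in k[y]^{1\times N},\ \deg c\le d\}.$$

Let $\mathfrak m$ be a maximal ideal of $A$. Since $C$ is nonsingular, $A_{\mathfrak m}$ is a discrete valuation ring. Proposition 4, with $U=R$ and $V=R^TD$, gives
$$gF=\sum_l(s_l^TDR)^T(t_lR).$$
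The rows $s_l^TDR$ and $t_lR$ lie in $\mathcal V\cap A_{\mathfrak m}[y]^{1\times n}$. This is condition (2), so $gF\in\Sigma_n$ by Proposition 3.

### Part (a) for compact $K$

Write $F=\sum_ja_jr_j^2$ as in (1). Let $\rho$ be the greatest common divisor of the $r_j$ in $k[y]$. Put
$$s_j=r_j/\rho,\qquad m=\max_j\deg s_j,\qquad f=\sum_ja_js_j^2 .$$
Then $F=\rho^2f$ and $\deg f=2m$.

Following an idea of Marshall [10], we bound $f$ below by a function with separated variables. The homogenizations of the $s_j$ in degree $m$ have no common zero in $\mathbb P^1(\bar k)$. By the Nullstellensatz, for some $L\ge m$ there are $u_j,u_j'\in k[y]$ of degree at most $L-m$ with
$$1=\sum_ju_js_j,\qquad y^L=\sum_ju_j's_j .$$

Put $H=\sum_j(u_j^2+u_j'^2)/a_j$ and $\sigma=\sum_{i=0}^my^{2i}$. Write $\sigma H=\sum_{l=0}^{2L}c_ly^l$, and put $c=\sum_l(1+c_l^2)\in k$. For all $y\in\mathbb R$ and all $x\in K$ outside a finite set, the Cauchy–Schwarz inequality gives
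$$\sigma\cdot(1+y^{2L})\le f\sigma H\le fc\,(1+y^{2L}).$$
Thus $f-\sigma/c\ge0$ at these points.

Apply Proposition 2 to $f-\sigma/c$. By Lemma 1, the resulting polynomials have degree at most $m$. Moreover, $1/c$ is an element of $P\setminus\{0\}$ times a square in $k$. Adding back $\sigma/c$ and multiplying by $\rho^2$, we obtain a representation (1) of $F$ whose span is exactly
$$\mathcal V=\{\rho s:\ s\in k[y],\ \deg s\le m\}.$$

Given $\mathfrak m$, multiply $\rho$ by an element of $k^\times$ to obtain a primitive polynomial $\rho_{\mathfrak m}\in A_{\mathfrak m}[y]$. By Gauss's lemma, $F/\rho_{\mathfrak m}^2\in A_{\mathfrak m}[y]$, and this quotient has degree $2m$. So $F$ is an $A_{\mathfrak m}$-linear combination of the products $(\rho_{\mathfrak m}y^i)(\rho_{\mathfrak m}y^l)$ with $0\le i,l\le m$. This is (2), and Proposition 3 gives $F\in\Sigma_1$.

Only local factorizations were used. This avoids the failure of unique factorization in $A$, which was the obstacle in [16].

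### Noncompact $K$

Put $G=F$ in case (a), and $G=(1+y^2)^dF$ in case (b). Let $\overline K$ be the closure of $K$ in $\overline C(\mathbb R)$, and let $C'=C\cup(\overline K\setminus K)$. By admissibility, $C'$ is a proper open subset of $\overline C$, so it is affine. The pair $(C',\overline K)$ is admissible and $\overline K$ is compact. Put $A'=\mathbb R[C']\subset A$.

The ideal
$$I=\{b\in A':\ bF\text{ has entries in }A'[y]\}$$
has no zero, real or nonreal, on $C$. For $b\in I$, the compact case applies to $b^2F$ and gives $b^2G\in\Sigma_n$. Let $h$ be the sum of the squares of finitely many generators of $I$. Then $hG\in\Sigma_n$, and $h>0$ on $K$.

The zeros of the ideal $J=hA\cap A'$ are the zeros of $h$ on $C$. So $I+J=A'$, and $J$ has no zero on $\overline K$. Choose $b\in I$ with $b\equiv1\pmod J$. A scaled sum of squares of generators of $J$ gives $h_1\in J$ with $0<h_1\le1$ on $\overline K$.

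For large $l$, the element $e=b^2(1-h_1)^l$ is at most $1$ on $\overline K$. Also $1-e\in J\subset hA$, so $(1-e)/h\in P$. Hence
$$G=\frac{1-e}{h}\cdot hG+(1-h_1)^l\cdot b^2G\in\Sigma_n .$$

### Hermitian matrices

Write a hermitian $F$ as $F_1+iF_2$, with $F_1,F_2$ over $A[y]$. Put
$$\widehat F=\begin{pmatrix}F_1&-F_2\\F_2&F_1\end{pmatrix},\qquad \Theta=\frac1{\sqrt2}\begin{pmatrix}I\\-iI\end{pmatrix}.\tag{5}$$
Then $\widehat F$ is symmetric, it is positive semidefinite wherever $F$ is, and $F=\Theta^*\widehat F\Theta$. So the hermitian case of (b) follows from the real case.

### Part (c)

Take a nonconstant $x\in A$. It omits only finitely many values on $C(\mathbb C)$. So for a suitable real $c\ge1$, the function $p=c^2+x^2$ has a zero $\zeta\in C(\mathbb C)$. Also $p\ge1$ on $C(\mathbb R)$. Define
$$F_d=\begin{pmatrix}1+y^{2d}&py^d+i\\ py^d-i&p^2\end{pmatrix}.\tag{6}$$
Since $\det F_d=p^2-1$, we have $F_d\succeq0$ on $C(\mathbb R)\times\mathbb R$.

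Suppose that $0\ne g\in\mathbb R[y]$, $\deg g<2d$, and
$$gF_d=\sum_ja_j(\alpha_j,\beta_j)^*(\alpha_j,\beta_j),\qquad a_j\in P\setminus\{0\},\quad\alpha_j,\beta_j\in A_{\mathbb C}[y].$$
Evaluating both hermitian forms at the vector $(p,-y^d)^T$ gives
$$gp^2=\sum_ja_j\,|p\alpha_j-y^d\beta_j|^2 .$$
By Lemma 1, $\deg(p\alpha_j-y^d\beta_j)<d$. So every coefficient of $\beta_j$ is divisible by $p$.

The off-diagonal entry $g\,(py^d+i)$ is therefore divisible by $p$. Evaluating at $\zeta$ gives $g=0$, a contradiction. By (5), $\widehat{F_d}$ is a real symmetric counterexample of size $4$.

Finally, consider
$$F=\begin{pmatrix}1+y^2+y^4&py^2+\frac12\\ py^2+\frac12&p^2\end{pmatrix}.\tag{7}$$
Its determinant is $p^2-\frac14+(p^2-p)y^2$, so $F$ is positive definite on $C(\mathbb R)\times\mathbb R$. Its quadratic form takes the value $p^2+(p^2-p)y^2$ at $(p,-y^2)^T$.

If $F\in\Sigma_2$, Lemma 1 gives $\deg(p\alpha_j-y^2\beta_j)\le1$ for the rows $(\alpha_j,\beta_j)$ of a representation. As before, $p$ divides every $\beta_j$, and hence divides $py^2+\frac12$. This is impossible. ∎

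With $p=1+x^2$, the matrix (7) shows that Marshall's strip theorem fails for real $2\times2$ matrices, even when they are positive definite on all of $\mathbb R^2$.

Theorem C also has a version for the Stieltjes half-line.

**Corollary 5.** *Let $(C,K)$ be admissible. Let $F$ be symmetric over $A[y]$, with $\deg F\le m$ and $F\succeq0$ on $K\times[0,\infty)$. Then $(1+y)^mF\in\Sigma_n+y\Sigma_n$. If $n=1$, then $F\in\Sigma_1+y\Sigma_1$.*

*Proof.* Apply Theorem C to $F(y^2)$. Write each resulting row as $v'(y^2)+y\,v''(y^2)$, and take the part of the identity that is even in $y$. ∎

## 6. Proof of Theorem B

Let $C$ be the circle and $K=C(\mathbb R)$, so that $A_{\mathbb C}=\mathbb C[z,z^{-1}]$. Substitute $w=(y-i)/(y+i)$. For each $e\ge0$, the polynomials $(y-i)^j(y+i)^{e-j}$, $0\le j\le e$, form a basis of the polynomials of degree at most $e$. This gives two bijections:

- multiplication by $(y+i)^e$, from polynomials in $w$ of degree at most $e$ to polynomials in $y$ of degree at most $e$;
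- multiplication by $(1+y^2)^d$, from the span of $w^{-d},\dots,w^d$ to polynomials in $y$ of degree at most $2d$.

**Upper bound.** The matrix $F=(1+y^2)^dQ$ is hermitian over $A_{\mathbb C}[y]$, positive semidefinite on $K\times\mathbb R$, and of degree at most $2d$. By Theorem C(b) and Lemma 1,
$$(1+y^2)^{2d}Q=\sum_ja_jv_j^*v_j,\qquad a_j\in P,\quad\deg v_j\le2d .$$

Let $\Omega(w)$ be the block column with entries $I_n,wI_n,\dots,w^{2d}I_n$. Then $v_j/(y+i)^{2d}=c_j(z)\Omega(w)$ for rows $c_j$ of Laurent polynomials. Hence
$$Q=\Omega^*\Gamma\Omega,\qquad\Gamma(z)=\sum_ja_j(z)\,c_j(z)^*c_j(z)\succeq0\quad(z\in\mathbb T).$$
This identity holds on $\mathbb T^2$ for $w\ne1$, and by continuity for $w=1$.

The classical one-variable matrix Fejér–Riesz theorem gives $\Gamma=H^*H$ on $\mathbb T$, where $H$ is a square matrix polynomial in $z$ of size $(2d+1)n$. Take $B_0,\dots,B_{2d}$ to be the $n\times n$ blocks of $H(z)\Omega(w)$.

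**Lower bound.** With $F_d$ from (6), put $Q=(1+y^2)^{-d}F_d$. This is a positive semidefinite $2\times2$ trigonometric polynomial of degree $d$ in $w$.

Suppose $Q$ were a sum of hermitian squares of polynomials of $w$-degree at most $2d-1$. Multiplying by $|y+i|^{2(2d-1)}$ would give $(1+y^2)^{d-1}F_d\in\Sigma_2^{\mathbb C}$. This contradicts the proof of Theorem C(c). For $n>2$, use $Q\oplus I_{n-2}$. ∎

## 7. Proof of Theorem A

If condition 2 holds, then $(C,C(\mathbb R))$ is admissible. Theorem C(a) and (S1) give condition 1. For the converse, we construct a nonnegative polynomial that is not a sum of squares in each of three cases.

### Case 1: $C$ is nonsingular and all points at infinity are real

Obstructions of this kind are known [12, 14]. Here is a direct argument.

The Motzkin polynomial $\Psi(u,y)=u^4y^2+u^2y^4-3u^2y^2+1$ is nonnegative and is not a sum of squares in $\mathbb R[u,y]$. Let $x\in A$ be a local parameter at a real point $x_0$. Suppose that $\Psi(\lambda x,y)$ is a sum of squares in $A[y]$ for every $\lambda>0$.

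Leading terms in a sum of squares cannot cancel at a real point at infinity. So the coefficients of the squared polynomials have pole orders bounded independently of $\lambda$. They therefore lie in one finite-dimensional subspace of $A$. Choose a basis of this subspace with expansions $\ell_i=x^{n_i}(1+O(x))$ at $x_0$, where the $n_i$ are distinct.

Use $x$ as a local coordinate on $C(\mathbb R)$ and put $x=u/\lambda$. For large $\lambda$, we obtain on $[-1,1]^2$
$$\Psi=\Phi_\lambda^T\Gamma_\lambda\Phi_\lambda,\qquad \Phi_\lambda=\big(\lambda^{n_i}\ell_i(u/\lambda)\,y^j\big)_{i,\ 0\le j\le2},$$
with constant matrices $\Gamma_\lambda\succeq0$.

As $\lambda\to\infty$, the vector $\Phi_\lambda$ converges uniformly to a vector $\Phi$ of distinct monomials. The matrix $\int_{[-1,1]^2}\Phi\Phi^T$ is positive definite, so integrating the identity shows that $\Gamma_\lambda$ stays bounded. A convergent subsequence expresses $\Psi$ as a sum of squares of polynomials, a contradiction.

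### Case 2: $C$ is singular and $C(\mathbb R)$ is finite

Let $\mathfrak m$ be the maximal ideal of a real point. By the Chinese remainder theorem, some $\mu\in\mathfrak m\setminus\mathfrak m^2$ vanishes on all of $C(\mathbb R)$. If $\mu$ were a sum of squares in $A[y]$, setting $y=0$ would make it a sum of squares of elements of $\mathfrak m$. This contradicts $\mu\notin\mathfrak m^2$.

### Case 3: $C$ is singular and $C(\mathbb R)$ is infinite

Let $\mathfrak m$ be the maximal ideal of a singular point, and let $x_1$ be a nonsingular real point.

**Algebraic preparation.** Since $A$ is a one-dimensional noetherian domain, $(A:\mathfrak m)\ne A$. Since $\mathfrak m$ is not invertible, $\mathfrak m\,(A:\mathfrak m)=\mathfrak m$. So there is $t\in k\setminus A$ with $t\mathfrak m\subset\mathfrak m$. The element $t$ is integral over $A$ and regular away from $\mathfrak m$. Both $\mathfrak m$ and $\mathfrak m^2$ are ideals of $B=A[t]$.

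Let $\chi\in A[Y]$ be a monic lift of the minimal polynomial over $A/\mathfrak m$ of the class of $t$ in $B/\mathfrak m$. Then $\chi(t)\in\mathfrak m$, and $\chi$ has degree at least $2$ because $t\notin A$. Thus
$$\chi_1(Y)=\frac{\chi(Y)-\chi(t)}{Y-t}\in B[Y]$$
is monic of positive degree. We claim that
$$r\in A[Y],\ r(t)=0\quad\Longrightarrow\quad\frac r{Y-t}\in\chi_1B[Y]+\mathfrak m[Y].\tag{8}$$

To see this, divide with remainder: $r=\chi q+r_0$. Then $r_0(t)\in\mathfrak m$, so $r_0\in\mathfrak m[Y]$ by the minimality of $\chi$. The claim follows from
$$\frac r{Y-t}=\chi_1q+\chi(t)\,\frac{q(Y)-q(t)}{Y-t}+\frac{r_0(Y)-r_0(t)}{Y-t}.$$

**Choice of $a$ and $\nu$.** We choose $a\in A$, $\nu\in\mathfrak m$ and $\varepsilon>0$ such that $a(x_1)<t(x_1)$ and
$$\chi_1(y^2+a)^2+\nu^2\ge\varepsilon\tag{9}$$
for all $y\in\mathbb R$, at all real points of $C$ other than $\mathfrak m$.

- If $A/\mathfrak m\cong\mathbb C$, take $\nu=1+e^2$, where $e\in A$ reduces to $i$. Let $a$ be any constant less than $t(x_1)$.
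- If $\mathfrak m$ is a real point $x_0$, let $\nu$ be the squared distance to $x_0$ in an affine embedding of $C$. Since $t$ is integral over $A$, it is bounded on a punctured neighbourhood of $x_0$ in $C(\mathbb R)$. So there is $c_0$ such that $\chi_1(Y)\ge1$ on that neighbourhood whenever $Y\ge c_0$. Choose $a$ with $a(x_0)>c_0$ and $a(x_1)<t(x_1)$. The first term of (9) is then at least $1$ near $x_0$, and the second has a positive lower bound elsewhere.

**The counterexample.** Now set $Y=y^2+a$. Choose $\mu\in\mathfrak m\setminus\mathfrak m^2$, and put
$$\varphi=\mu+\varepsilon^{-1}(1+\mu^2)\big(\chi_1(Y)^2+\nu^2\big),\qquad f=(Y-t)^2\varphi .$$

We have $(Y-t)\chi_1(Y)=\chi(Y)-\chi(t)\in A[y]$. Also $(Y-t)^2\mu$ and $(Y-t)^2\nu^2$ lie in $\mathfrak m[y]$. So $f\in A[y]$, and
$$f\equiv\varepsilon^{-1}\chi(Y)^2\pmod{\mathfrak m[y]}.$$
If $\mathfrak m$ is real, this congruence shows that $f\ge0$ above $\mathfrak m$. Above every other real point, (9) gives $\varphi\ge\mu+1+\mu^2>0$. Thus $f\ge0$ on $C(\mathbb R)\times\mathbb R$.

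Suppose $f=\sum_jr_j^2$ in $A[y]$. Write $r_j=r_{j0}(Y)+y\,r_{j1}(Y)$, where $r_{j0}$ and $r_{j1}$ are polynomials over $A$. For real points near $x_1$, the polynomial $f$ vanishes at the two distinct real values $y=\pm\sqrt{t-a}$. So does each $r_j$. Hence $r_{j0}(t)$ and $r_{j1}(t)$ vanish at infinitely many points of $C$, and so are zero.

By (8), each $r_j/(Y-t)$ belongs to the ideal
$$J=\chi_1(Y)B[y]+\mathfrak m[y]$$
of $B[y]$. Hence $\varphi\in J^2$. Since $\chi_1(Y)$ and $\nu$ belong to $J$, it follows that
$$\mu\in J^2\subset\chi_1(Y)B[y]+\mathfrak m^2[y].$$
The polynomial $\chi_1(y^2+a)$ is monic of positive degree in $y$. Taking remainders modulo it gives $\mu\in\mathfrak m^2$, a contradiction. This completes the proof of Theorem A. ∎

**Remark.** We do not claim that the number $2d+1$ of squares in Theorem B is optimal. Nor do we determine the best exponent in Theorem C(b) for real symmetric matrices of sizes $2$ and $3$.
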